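# Measure parametrices and local unconditional structure in spaces of smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C^{\mathcal T}(\mathbb T^n)$ be the space of smooth functions generated by a finite collection $\mathcal T$ of differential operators with constant coefficients. We prove, with no homogeneity assumption, that if this space has the Gordon–Lewis property, then $\mathcal T$ has a fundamental solution modulo nonatomic measures. This strictly extends a theorem of Tselishchev. We also prove converses, which characterize local unconditional structure for two classes: collections whose space of symbols is closed under differentiation, in every dimension, and single operators on $\mathbb T^2$. The second class contains spaces with local unconditional structure that are not isomorphic to any Banach lattice.

## 1. Introduction

Scalars are complex. We write $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $e_m(x)=e^{2\pi i m\cdot x}$, $D=(2\pi i)^{-1}\partial$ and $F_k=\{-k,\dots,k\}^n$.

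Let $\mathcal T=\{T_1,\dots,T_J\}$, where $T_j=P_j(D)$ and the polynomials $P_j$ are not all zero. Put $P=(P_1,\dots,P_J)$ and $V=\operatorname{span}\{P_j\}$. The space $X=C^{\mathcal T}(\mathbb T^n)$ is the closure in $C(\mathbb T^n;\mathbb C^J)$ of the tuples $(T_jf)_j$, where $f$ is a trigonometric polynomial. We use the Euclidean norm on $\mathbb C^J$.

We consider three properties of a Banach space $X$.

* **Local unconditional structure (l.u.st.).** The inclusions of finite-dimensional subspaces into $X$ factor, with a uniform bound, through spaces with a $1$-unconditional basis.
* **The Gordon–Lewis property (GL).** Every $1$-summing operator $M:X\to\ell_2$ factors through an $L^1$-space, with the product of the norms at most $C\pi_1(M)$.
* **(FC).** The dual $X^*$ embeds in a GL space of finite cotype. Finite cotype means not containing the spaces $\ell_\infty^k$ uniformly.

Banach lattices have l.u.st., l.u.st. implies GL, and both properties pass to duals and complemented subspaces [DJT, Ch. 17]. Quotients of $C(K)$-spaces have (FC).

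### Previous results

Suppose that $\rho\in(0,\infty)^n$ and $\rho\cdot\alpha\le1$ for every monomial $\xi^\alpha$ occurring in $P$. The *senior part* $Q^\rho$ of $Q\in V$ is the sum of its terms with $\rho\cdot\alpha=1$. Consider the hypothesis

> **(H)** For some such $\rho$, two of the senior parts $P_j^\rho$ are linearly independent.

Under (H), Kislyakov, Maksimov and Stolyarov [KMS1, KMS2] proved that $X$ is not isomorphic to a complemented subspace of a $C(K)$-space. Tselishchev [T] proved that under (H), $X$ fails l.u.st. and $X^*$ does not embed in an l.u.st. space of finite cotype. The case of monomials is due to Kislyakov and Sidorenko [KS]. To my knowledge, [T] is the strongest previous result on l.u.st. for general collections.

When (H) fails, the following was known.

* On $\mathbb T^2$, an ellipticity condition gives $X\cong C[0,1]$ [KMS1].
* Integer zeros of a symbol can prevent complementation in $C(K)$, by Cohen's idempotent theorem [M, KMS1].

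More recently, Gushchin and Kislyakov [GK] used averaging to simplify and extend results on the isomorphic classification, and related them to domination of differential operators. Curcă and Wojciechowski [CW] used Wiener-type theorems to rule out projections.

### New results

A **measure parametrix** of $\mathcal T$ is a formal trigonometric series $u$ such that
$$
(T_1u,\dots,T_Ju)=w\delta_0+\tau,
$$
where $w\in\mathbb C^J\setminus\{0\}$ and $\tau$ is a finite $\mathbb C^J$-valued measure without atoms.

**Theorem 1.** *If $C^{\mathcal T}(\mathbb T^n)$ has GL or (FC), then $\mathcal T$ has a measure parametrix.*

This gives explicit tests. Put $\widetilde Q(m,k)=\max_{h\in F_k}|Q(m+h)|$ and $\deg0=-\infty$. Call a curve $\gamma\in\mathbb Z[t]^n$ *nondegenerate* if its image lies in no affine hyperplane.

**Corollary 2.** *Suppose that $\mathcal T$ has a measure parametrix, and let $d=\max_j\deg P_j$. Then $V_0=\{R\in V:\deg R<d\}$ has codimension one in $V$. For all $Q\in V\setminus V_0$ and $R\in V_0$:*

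*(a) $\displaystyle\lim_{k\to\infty}\ \sup_{m\in\mathbb Z^n}\widetilde R(m,k)/\widetilde Q(m,k)=0$;*

*(b) $\deg(R\circ\gamma)<\deg(Q\circ\gamma)$ for every nondegenerate curve $\gamma$. In particular, $Q\circ\gamma\ne0$.*

*Moreover, (H) fails.*

Condition (a) is a lattice form of Hörmander's domination. The last assertion shows that Theorem 1 contains both statements of [T]. The following collections of symbols do not satisfy (H), yet their spaces fail both GL and (FC).

| Symbols | Violated condition |
|---|---|
| $(\xi_1+\sqrt2\xi_2)^2,\ \xi_1$ | (a), near the line $\xi_1+\sqrt2\xi_2=0$ |
| $\xi_1-\xi_2^2,\ 1$ | (b), with $\gamma=(t^2,t)$ |
| $\xi_1^2-\xi_2^2-\xi_3^2,\ \xi_1,\ \xi_2,\ \xi_3,\ 1$ | (b), with $\gamma=(t^3+t,\,t^3-t,\,2t^2)$ |

The isomorphic type of the second space was left open in [KMS1, §1].

Call $\mathcal T$ **local** if $V$ is closed under partial differentiation. By the Leibniz rule, this makes $X$ a module over the smooth functions, as $C^k(\mathbb T^n)$ is.

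**Theorem 3.** *For a local collection in any dimension, the following are equivalent:*

1. *$X\cong C[0,1]$;*
2. *$X$ has l.u.st.;*
3. *$X$ has GL;*
4. *$X$ is isomorphic to a quotient of a $C(K)$-space;*
5. *$X$ has (FC);*
6. *on some open subset of $\mathbb R^n$ there is a distribution $u$ such that all $T_ju$ are measures and at least one of them has an atom.*

For example, the collection $\{\partial_1^2-\partial_2^2,\partial_1,\partial_2,\mathrm{id}\}$ satisfies 6, with $u=\mathbf 1_{\{x_1>|x_2|\}}$. So does the pair $\{\mathrm{id},\partial_1+\sqrt2\partial_2\}$ asked about in [KMS1], with $u$ the length measure on a ray. I know [GK] only from its abstract, and claim no priority for deciding whether these particular examples are complemented in $C(K)$.

The next theorem shows that locality cannot be dropped from Theorem 3.

**Theorem 4.** *Let $\mathcal T$ consist of one nonzero operator $P(D)$ on $\mathbb T^2$, and let $Z=\{m\in\mathbb Z^2:P(m)=0\}$. Each of the properties l.u.st., GL and (FC) holds for $X$ if and only if $P$ vanishes identically on no nondegenerate curve.*

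*Suppose this is so. If $Z$ is covered by finitely many lines, then $X\cong C[0,1]$. Otherwise $X$ is isomorphic neither to a Banach lattice nor to a complemented subspace of a $C(K)$-space.*

Thus the Pell symbol $\xi_1^2-2\xi_2^2-1$ generates a space that has l.u.st. but is not isomorphic to a lattice. The key step, Proposition 8, concerns the annihilator of the Rademacher functions. Nasseri [N] recently proved that $L^1$ modulo the Rademacher span embeds in $L^1$. That gives GL for this annihilator, and we need the stronger property l.u.st.

## 2. Proof of Theorem 1

The duality in Step 3 is a matrix version of the approach of Kwapień and Pełczyński to quasi-Cohen sets [KP]. Step 1 replaces the singular integral estimates of [T], which require homogeneity. It uses the Rudin–Shapiro recursion, in the manner of Fournier [F].

A *Steinhaus variable* is a random variable uniformly distributed on the unit circle. The degree of a trigonometric polynomial is the maximum of $|m|_\infty$ over its spectrum.

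### Step 1. Bounded random elements of $X$

Let $g_1,\dots,g_N$ be trigonometric polynomials with $\sum\|g_k\|_\infty^2\le1$, and let $\zeta_k$ be independent Steinhaus variables. Put $A_0=0$, $B_0=1$ and
$$
A_k=A_{k-1}+\zeta_kg_k\overline{B_{k-1}},\qquad
B_k=B_{k-1}-\zeta_kg_k\overline{A_{k-1}}.
$$
Both $A_k$ and $B_k$ have degree at most $\sum_{l\le k}\deg g_l$. Define
$$
\mathcal R(g_1,\dots,g_N)=A_N=\sum_k\zeta_kg_k\overline{B_{k-1}}. \tag{1}
$$

**Lemma 5.** *We have $\|A_N\|_\infty\le2$ and $\mathbb E\,\bar\zeta_kA_N=g_k$. For every linear functional $\lambda$,*
$$
\mathbb E|\lambda(A_N)|\ge\tfrac12\Big(\sum_k|\lambda(g_k)|^2\Big)^{1/2}.
$$

*Proof.* The recursion gives $|A_N|^2+|B_N|^2=\prod(1+|g_k|^2)\le e$ and $\mathbb EB_k=1$. Together with (1), this proves the first two assertions.

For $a,b\in\mathbb C$,
$$
\mathbb E|a+\zeta b|\ge(|a|^2+|b|^2/4)^{1/2}.
$$
To see this, assume $a,b\ge0$, integrate $a+\zeta b$ against $\cos\theta-i\sin\theta\operatorname{Im}\zeta$, which has modulus at most one, and optimize in $\theta$.

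Apply this inequality conditionally on $\zeta_1,\dots,\zeta_{k-1}$. Jensen's inequality and $\mathbb EB_{k-1}=1$ then give
$$
(\mathbb E|\lambda(A_k)|)^2\ge(\mathbb E|\lambda(A_{k-1})|)^2+\tfrac14|\lambda(g_k)|^2.
$$
Sum over $k$. ∎

Put $p_m=P(m)/|P(m)|$, with $p_m=0$ if $P(m)=0$. Let $x_m=e_mp_m\in X$ and $x_m^*(f)=\langle\hat f(m),p_m\rangle$. Then $\hat f(m)=x_m^*(f)p_m$ for $f\in X$.

Let $P^\circ$ be the homogeneous part of $P$ of top degree $d$. Fix $v\in\mathbb Z^n\setminus\{0\}$ with $P^\circ(v)\ne0$, and set $w=P^\circ(v)/|P^\circ(v)|$. For each fixed $h$ we have $p_{Nv+h}\to w$ as $N\to+\infty$.

For $k\ge1$, put $r_k=k|F_k|$ and define inductively
$$
L_k=r_k+\sum_{l<k}(|m_l|_\infty+r_l),\qquad \Sigma_k=m_k+F_{L_k}.
$$
Here $m_k$ is a positive multiple of $v$, so large that $\Sigma_k$ misses the earlier cubes and
$$
\sum_{m\in\Sigma_k}|p_m-w|\le2^{-k}. \tag{2}
$$
Let $\Lambda=\bigcup_k(m_k+F_k)$. By (2), $|p_m|=1$ on $\Lambda$. Call $b=(b_m)$ a *weight* if it is nonnegative, finitely supported in $\Lambda$, and $\sum b_m^2=1$.

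**Lemma 6.** *For each weight $b$ there are independent Steinhaus variables $\theta_m$ and a random element $\Xi$ of a finite-dimensional subspace of $X$ such that*
$$
\|\Xi\|\le8,\qquad \mathbb E\,\bar\theta_m\Xi=b_mx_m\quad(m\in\Lambda),
$$
$$
\mathbb E|x^*(\Xi)|\ge\tfrac14\Big(\sum_m b_m^2|x^*(x_m)|^2\Big)^{1/2}\qquad(x^*\in X^*). \tag{3}
$$

*Proof.* Let $\beta_k$ be the $\ell_2$-norm of $b$ on $m_k+F_k$. Using independent Steinhaus variables $\zeta_{k,h}$, put
$$
\eta_k=\mathcal R\big((\beta_k^{-1}b_{m_k+h}e_h)_{h\in F_k}\big),\qquad g_k=\tfrac12\beta_ke_{m_k}\eta_k,
$$
with $\eta_k=0$ if $\beta_k=0$. Then $\deg\eta_k\le r_k$ and $\|g_k\|_\infty\le\beta_k$.

Using fresh variables $\zeta_k$, put $\eta=\mathcal R(g_1,\dots,g_N)$, where $\beta_k=0$ for $k>N$. By (1), the spectrum of $\eta$ lies in $\bigcup\Sigma_k$.

Let $\mathcal J$ be the linear map $e_m\mapsto x_m$. For a trigonometric polynomial $f$ with spectrum in $\bigcup\Sigma_k$, (2) gives
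$$
\|\mathcal Jf\|\le\|fw\|+\sum_m|\hat f(m)|\,|p_m-w|\le2\|f\|_\infty.
$$
Take $\Xi=2\mathcal J\eta$ and $\theta_{m_k+h}=\zeta_k\zeta_{k,h}$. The first two assertions follow from Lemma 5. For (3), put $\lambda=x^*\circ\mathcal J$. Lemma 5 in the variables $\zeta_k$, followed by Jensen's inequality, gives
$$
\mathbb E|x^*(\Xi)|\ge\Big(\sum_k(\mathbb E|\lambda(g_k)|)^2\Big)^{1/2}.
$$
Now apply Lemma 5 to each $\eta_k$. ∎

### Step 2. A lower bound for summing norms

For a weight $b$, define $M_b:X\to\ell_2(\operatorname{supp}b)$ by $M_bf=(b_mx_m^*(f))_m$. We claim that
$$
\inf_b\pi_1(M_b)>0. \tag{4}
$$

*Suppose $X$ has GL.* Write $M_b=UW$, with $W:X\to L^1$ and $\|U\|\|W\|\le C\pi_1(M_b)$. The coordinates of $U$ are given by functions $\phi_m$ with $\sum|\phi_m|^2\le\|U\|^2$ almost everywhere. Applying (3) pointwise, we get
$$
1=\int\sum_m b_m\phi_m\,Wx_m
\le\|U\|\int\Big(\sum_m b_m^2|Wx_m|^2\Big)^{1/2}
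\le4\|U\|\,\mathbb E\|W\Xi\|_1\le32\|U\|\|W\|.
$$

*Suppose $X$ has (FC).* Let $\iota:X^*\to Y$ be the embedding. The space $Y^*$ has GL, and $\pi_1(M_b^{**})=\pi_1(M_b)$. Hence $M_b^{**}\iota^*=UW$, with $W:Y^*\to L^1$ and $\|U\|\|W\|\le C\pi_1(M_b)$.

Identify $(L^1)^*$ with a space $C(K)$. Taking adjoints gives $b_m\iota x_m^*=W^*\phi_m$, where $\sum|\phi_m|^2\le\|U\|^2$ on $K$. Since $Y^{**}$ has finite cotype, Maurey's theorem [DJT, Ch. 11] gives $q<\infty$ and $C$, depending only on $Y$, with $\pi_q(W^*)\le C\|W\|$. Pietsch domination and Khintchine's inequality yield
$$
\mathbb E\Big\|\sum_m\bar\theta_mb_mx_m^*\Big\|\le C'\pi_1(M_b).
$$
The left side is at least $1/8$, because $\mathbb E\sum\bar\theta_mb_mx_m^*(\Xi)=1$. This proves (4).

### Step 3. Separation

Let $\mathcal C$ be the set of $J\times J$ matrix-valued trigonometric polynomials $\Phi$ for which
$$
\big(\langle\hat\Phi(m)p_m,p_m\rangle\big)_{m\in\mathbb Z^n}
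$$
is a probability vector supported in $\Lambda$. This set is convex, and it contains $e_mI$ for every $m\in\Lambda$.

Given $\Phi\in\mathcal C$, write its probability vector as $(b_m^2)$. For $f\in X$,
$$
\|M_bf\|^2=\int\langle\Phi*f,f\rangle\le\|\Phi\|_\infty\|f\|_{L^1}^2.
$$
The inclusion of $X$ into $L^1(\mathbb T^n;\mathbb C^J)$ has $1$-summing norm at most $J$. So $\pi_1(M_b)\le J\|\Phi\|_\infty^{1/2}$. By (4), $\mathcal C$ is at positive uniform distance from $0$.

By the Hahn–Banach theorem, there is a finite matrix-valued measure $\mu$ with
$$
\operatorname{Re}\sum_m\operatorname{tr}\big(\hat\Phi(m)\hat\mu(m)\big)\ge1\qquad(\Phi\in\mathcal C).
$$
If $m\in\mathbb Z^n$ and a matrix $G$ satisfies $\langle Gp_m,p_m\rangle=0$, then $\mathcal C+\mathbb Ce_mG=\mathcal C$. This forces $\operatorname{tr}(G\hat\mu(m))=0$. Therefore
$$
\hat\mu(m)=c(m)\,p_mp_m^*\qquad(m\in\mathbb Z^n)
$$
for a bounded scalar function $c$. Taking $\Phi=e_mI$ gives $\operatorname{Re}c\ge1$ on $\Lambda$.

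### Step 4. The atom

Put $\nu=\mu w$. Then $\hat\nu(m)\in\mathbb CP(m)$ for all $m$. By (2), for $m\in m_k+F_k$ the vector $\hat\nu(m)$ is within $C2^{-k}$ of the closed set $\mathcal H=\{zw:\operatorname{Re}z\ge1\}$.

Every nonatomic measure $\tau$ satisfies Wiener's estimate
$$
\sup_m\frac1{|F_k|}\sum_{h\in F_k}|\hat\tau(m+h)|^2
\le\iint\Big|\frac1{|F_k|}\sum_{h\in F_k}e_h(x-y)\Big|\,d|\tau|(x)\,d|\tau|(y)\longrightarrow0. \tag{5}
$$
Let $\nu_d$ be the discrete part of $\nu$. By (5), the averages of $\operatorname{dist}(\hat\nu_d(m),\mathcal H)$ over $m_k+F_k$ tend to zero.

This distance is a nonnegative almost periodic function of $m$. If it were positive somewhere, it would exceed a positive constant on a relatively dense set, and its averages over large cubes would be bounded below. So it vanishes identically.

Thus $\nu_d=w\sigma$, where $\sigma$ is discrete and $\operatorname{Re}\hat\sigma\ge1$ on $\mathbb Z^n$. The Gelfand spectrum of the convolution algebra of discrete measures is the Bohr compactification of $\mathbb Z^n$, in which $\mathbb Z^n$ is dense. Hence $\sigma$ has a discrete inverse.

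The measure $\sigma^{-1}*\nu$ is the sum of $w\delta_0$ and a nonatomic measure. Its Fourier coefficients have the form $\hat u(m)P(m)$ for some scalars $\hat u(m)$. The series $u=\sum\hat u(m)e_m$ is a measure parametrix. ∎

## 3. Proof of Corollary 2

For $Q\in V$ write $Q(D)u=\ell(Q)\delta_0+\tau_Q$, with $\tau_Q$ nonatomic. Then $\ell$ is a nonzero linear functional on $V$. Let $\ell(Q)=1$ and $\ell(R)=0$. On $\mathbb Z^n$ we have
$$
\hat uQ=1+\hat\tau_Q,\qquad \hat uR=\hat\tau_R,\qquad\text{and hence}\qquad R=Q\hat\tau_R-R\hat\tau_Q. \tag{6}
$$

For large $k$, the average of $|R|$ over $m+F_k$ is at least $c\widetilde R(m,k)$, where $c=c(n,d)>0$. This follows by rescaling to $[-1,1]^n$: on polynomials of degree at most $d$ the uniform and $L^1$ norms are equivalent, and Riemann sums converge uniformly on the unit ball.

Averaging absolute values in the last identity of (6) and using (5), we obtain
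$$
c\widetilde R(m,k)\le o(1)\big(\widetilde Q(m,k)+\widetilde R(m,k)\big)
$$
uniformly in $m$. This gives the limit in (a). Taking $m=0$ gives $\deg R<\deg Q$. Hence $\ker\ell=V_0$, and (a) is proved.

Let $\gamma$ be nondegenerate. Its nonconstant coefficient vectors span $\mathbb Q^n$. So for $x\notin\mathbb Q^n$, the polynomial $\gamma(t)\cdot x$ has an irrational nonconstant coefficient. By Weyl's theorem, $N^{-1}\sum_{t=1}^Ne_{\gamma(t)}(x)\to0$ outside a countable set.

By dominated convergence, the Fourier transform of any nonatomic measure has mean zero along $\gamma$. The function $|\hat\tau_Q|^2+|\hat\tau_R|^2$ is such a transform. Therefore $\hat\tau_Q(\gamma(t))$ and $\hat\tau_R(\gamma(t))$ both tend to zero along some sequence of integers $t\to\infty$. Along this sequence, (6) shows that $Q(\gamma(t))\ne0$ eventually and $R(\gamma(t))/Q(\gamma(t))\to0$. This proves (b).

Finally, let $\rho$ be as in the definition of senior parts. Fix $\xi\in\mathbb R^n$ and put $m(s)=(\lfloor s^{\rho_i}\xi_i\rfloor)_i$. For fixed $k$, as $s\to\infty$,
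$$
s^{-1}\widetilde Q(m(s),k)\to|Q^\rho(\xi)|,\qquad s^{-1}\widetilde R(m(s),k)\to|R^\rho(\xi)|.
$$
Letting $k\to\infty$ and using (a), we get $R^\rho=0$ for all $R\in V_0$. The senior parts therefore span a space of dimension at most one, so (H) fails. ∎

## 4. Proof of Theorem 3

**Lemma 7.** *For any $\mathcal T$, if $X$ is complemented in $C(\mathbb T^n;\mathbb C^J)$, then $X\cong C[0,1]$.*

*Proof.* By Milutin's theorem and Pełczyński's decomposition method, it suffices to find a complemented copy of $C[0,1]$ in $X$.

Take $v$ as in Section 2 and $j$ with $P_j^\circ(v)\ne0$. Choose $k_0$ so that $P_j(kv)\neq0$ for $|k|\ge k_0$. The elements of $X$ with spectrum in $\{kv:|k|\ge k_0\}$ form a complemented subspace, the projection being convolution with an idempotent measure.

Each ratio $P_i(kv)/P_j(kv)$ is a constant plus an $\ell_2$ sequence, so it is the Fourier transform of a measure on $\mathbb T$. Hence the $j$th coordinate identifies our subspace with a finite-codimensional subspace of $C(\mathbb T)$. The latter is isomorphic to $C[0,1]$. ∎

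The implications $1\Rightarrow2\Rightarrow3$ and $1\Rightarrow4\Rightarrow5$ are standard. Either 3 or 5 gives a measure parametrix $u$, by Theorem 1. Locality implies $1\in V$, so $u$ is itself a measure, and 6 follows.

Assume 6. After a translation, there is $Q\in V$ such that $Q(D)u$ has an atom of mass $1$ at the origin. Choose a smooth cutoff $\chi$ with $0\le\chi\le1$, $\chi(0)=1$, and support so small that $\sigma=\chi Q(D)u$ satisfies $\|\sigma-\delta_0\|<1$. We regard distributions supported there as distributions on $\mathbb T^n$. The measure $\sigma$ is invertible under convolution.

The Leibniz rule gives
$$
\sigma=\sum_\alpha\frac1{\alpha!}Q^{(\alpha)}(D)\big[((-D)^\alpha\chi)\,u\big].
$$
Every $Q^{(\alpha)}$ belongs to $V$. By locality and the Leibniz rule again, $T_i(\psi u)$ is a measure for each smooth cutoff $\psi$. Convolving with $\sigma^{-1}$, we therefore obtain distributions $u_j$ on $\mathbb T^n$ such that
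$$
\sum_jT_ju_j=\delta_0,\qquad\text{and every }T_iu_j\text{ is a measure}.
$$

The operator
$$
(g_j)_j\longmapsto\Big(\sum_j(T_iu_j)*g_j\Big)_i
$$
is bounded on $C(\mathbb T^n;\mathbb C^J)$. It sends trigonometric polynomials into $X$ and fixes each tuple $(T_jf)_j$. So it is a projection onto $X$, and Lemma 7 gives 1. ∎

## 5. Local unconditional structure off a Sidon set

Let $\mathbb D=\{-1,1\}^N$ with the uniform measure, and let
$$
Y_N=\{f\in C(\mathbb D):\mathbb E[f(\varepsilon)\varepsilon_k]=0\text{ for }k=1,\dots,N\}.
$$

**Proposition 8.** *The identity of $Y_N$ factors through a space with a $1$-unconditional basis, with a bound independent of $N$.*

The proof combines a four-point relation of the kind used in linearity testing with a Marchaud-type integral of finite differences.

*Proof.* Extend each $f\in C(\mathbb D)$ to a multiaffine polynomial. Then $|f|\le\|f\|_\infty$ on $[-1,1]^N$, and $f\in Y_N$ means $\nabla f(0)=0$.

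*A Taylor estimate.* Let $0<\tau\le1$ and $p\in[-\frac12,\frac12]^N$. Let $z$ be a real random vector with independent mean-zero coordinates and $|z|_\infty\le\tau/2$. Then $\mathbb Ef(p+z)=f(p)$, and
$$
\mathbb E|f(p+z)-f(p)-\nabla f(p)\cdot z|\le\tau^2\|f\|_\infty. \tag{7}
$$
Indeed, the terms of the expansion $f(p+z)=\sum_A\partial_Af(p)\prod_{k\in A}z_k$ are orthogonal. So the sum of the terms with $|A|\ge2$ has $L^2$-norm at most $\tau^2\|f(p+z/\tau)\|_{L^2}\le\tau^2\|f\|_\infty$.

*The unconditional space.* Give
$$
\Omega=\{(x_1,x_2,x_3,x_4)\in\mathbb D^4:x_1+x_2+x_3+x_4=0\}
$$
the uniform measure, and let $\mathbb E_j$ denote conditional expectation given $x_j$. Each $x_j$ is uniform on $\mathbb D$. Given $x_j$, the $N$ coordinate quadruples are independent, and $\mathbb E_jx_i=-x_j/3$ for $i\ne j$.

Let $\mathcal E$ be the space of functions on $\Omega$ with the norm
$$
\|h\|_{\mathcal E}=\max_{1\le j\le4}\big\|\mathbb E_j|h|\big\|_\infty.
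$$
The indicators of points form a $1$-unconditional basis. Define
$$
Bh(x)=\sum_{j=1}^4\mathbb E(h\mid x_j=x).
$$
Since $\mathbb E[Bh(\varepsilon)\varepsilon]=\mathbb E[h\sum_jx_j]=0$, the operator $B$ maps $\mathcal E$ into $Y_N$. Its norm is at most $4$.

*A lifting.* For $i\in\{2,3,4\}$ put $y_i=\frac34(x_1-x_i)$. Then
$$
\mathbb E_1y_i=x_1,\qquad \tfrac13(y_2+y_3+y_4)=x_1,\qquad \mathbb E_jy_i=0\quad(j\notin\{1,i\}). \tag{8}
$$
Let $(c_0,c_1,c_2)=(1,-2,1)$, $d_s=(-1)^s\binom4s$ and $r_0=1/24$. For $0<r\le r_0$ define
$$
h_r=\frac16\sum_{\substack{i,l\in\{2,3,4\}\\ i\ne l}}\ \sum_{a,b=0}^2c_ac_b\,f\big(r(ay_i+by_l)\big).
$$

Fix $j$, and write each argument $r(ay_i+by_l)$ as $p+z$, where $p$ is its conditional expectation given $x_j$. We have $|p|_\infty\le6r$ and $|z|_\infty\le12r$. So (7) applies conditionally, with $\tau=24r$. We now sum the main terms $f(p)+\nabla f(p)\cdot z$, using (8).

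* Let $j\ne1$. In each pair $(i,l)$ one index, say $i$, differs from $j$. Then $p$ does not depend on $a$, and $z$ is affine in $a$. Summation against $c_a$ cancels the main terms.
* Let $j=1$. Then $p=r(a+b)x_1$ does not depend on $(i,l)$, and the average of $z$ over $(i,l)$ is zero. The main terms sum to $\sum_{s=0}^4d_sf(rsx_1)$.

In both cases the total remainder has conditional mean zero and conditional $L^1$-norm at most $16(24r)^2\|f\|_\infty$.

Define linear maps
$$
Hf=\int_0^{r_0}h_r\,\frac{dr}{r^2},\qquad Lf(x)=\int_0^{r_0}\sum_{s=0}^4d_sf(rsx)\,\frac{dr}{r^2}.
$$
Both integrals converge, since the differences are polynomials in $r$ divisible by $r^4$. Integrating the preceding estimates, we get for all $f\in C(\mathbb D)$
$$
BHf=Lf,\qquad \|Hf\|_{\mathcal E}\le\|Lf\|_\infty+C\|f\|_\infty, \tag{9}
$$
where $C$ is an absolute constant.

*Computation of $L$.* Put $\psi(t)=f(tx)-f(0)-t\nabla f(0)\cdot x$. Since $\sum d_s=\sum sd_s=0$,
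$$
Lf(x)=\sum_{s=1}^4sd_s\int_0^{sr_0}\psi(t)\frac{dt}{t^2}
=\sum_{s=1}^4sd_s\int_{r_0}^{sr_0}\psi(t)\frac{dt}{t^2}
=Mf(x)-\kappa\nabla f(0)\cdot x,
$$
where
$$
Mf(x)=\sum_{s=1}^4sd_s\int_{r_0}^{sr_0}\frac{f(tx)-f(0)}{t^2}\,dt,\qquad
\kappa=\sum_{s=1}^4sd_s\log s=\log\frac{2^{20}}{3^{12}}\ne0.
$$
The norm of $M$ on $C(\mathbb D)$ is bounded by an absolute constant.

For every $f$ we have $Lf=BHf\in Y_N$, so $\nabla(Mf)(0)=\kappa\nabla f(0)$. Thus $I-\kappa^{-1}M$ maps all of $C(\mathbb D)$ into $Y_N$.

For $f\in Y_N$ we have $Lf=Mf$. By (9), $H:Y_N\to\mathcal E$ is bounded uniformly in $N$, and
$$
f=\kappa^{-1}BHf+(I-\kappa^{-1}M)f.
$$
This factors the identity of $Y_N$ through $\mathcal E\oplus_\infty C(\mathbb D)$. ∎

For $S\subset\mathbb Z^n$, write $C_{S^c}=\{f\in C(\mathbb T^n):\hat f|_S=0\}$. The set $S$ is *Sidon* if every bounded function on $S$ is the restriction of the Fourier transform of a measure, with a uniform norm bound. We use three standard facts [LR]:

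* sequences with $|s_{k+1}|\ge3|s_k|$ are Sidon;
* finite unions of Sidon sets are Sidon (Drury);
* if $S$ is Sidon, then $f\mapsto\hat f|_S$ maps $C(\mathbb T^n)$ onto $\ell_2(S)$.

**Proposition 9.** *If $S\subset\mathbb Z^n$ is Sidon, then $C_{S^c}$ has l.u.st.*

*Proof.* We transfer Proposition 8 by Riesz products. We may assume that $S=\{s_1,s_2,\dots\}$ is infinite and, after a translation, that $0\notin S$. Put $S_N=\{s_1,\dots,s_N\}$ and $X_N=C_{S_N^c}$.

Since $S\cup(-S)$ is Sidon, for $\omega\in\mathbb D$ there are measures $\mu_\omega$, bounded uniformly in $N$ and $\omega$, such that $\hat\mu_\omega(s_k)=\omega_k$ for $k\le N$ and $\hat\mu_\omega=0$ on $(-S_N)\setminus S_N$. Put
$$
K(t,\omega,\varepsilon)=\prod_{k\le N}\big(1+\varepsilon_k\omega_k\cos(2\pi s_k\cdot t)\big).
$$
Define $\alpha:C(\mathbb T^n)\to C(\mathbb D)$ and $\beta:C(\mathbb D)\to C(\mathbb T^n)$ by
$$
\alpha f(\varepsilon)=2\,\mathbb E_\omega\int(\mu_\omega*f)(t)K(t,\omega,\varepsilon)\,dt,\qquad
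\beta g=2\,\mathbb E_\omega\,\mu_\omega*\mathbb E_\varepsilon\big[g(\varepsilon)K(\cdot,\omega,\varepsilon)\big].
$$
These operators are uniformly bounded, because $K\ge0$ and $\mathbb E_\omega K=\mathbb E_\varepsilon K=1$.

We have $\mathbb E_\varepsilon[\varepsilon_kK]=\omega_k\cos(2\pi s_k\cdot t)$, and likewise with $\omega$ and $\varepsilon$ interchanged. Also $\mathbb E_\omega[\omega_k\hat\mu_\omega(-s_k)]=0$. Hence
$$
\mathbb E[\varepsilon_k\,\alpha f]=\hat f(s_k),\qquad \widehat{\beta g}(s_k)=\mathbb E[\varepsilon_kg]\qquad(k\le N).
$$
Thus $\alpha X_N\subset Y_N$, $\beta Y_N\subset X_N$, and $I-\beta\alpha$ maps $C(\mathbb T^n)$ into $X_N$. The identity of $X_N$ therefore factors uniformly through $Y_N\oplus C(\mathbb T^n)$. By Proposition 8, the spaces $X_N$ have l.u.st. with a common constant.

Let $F\subset C_{S^c}$ be a nonzero finite-dimensional subspace. Choose a Fejér operator $\Phi$ with $\|(I-\Phi)|_F\|\le1/\dim F$. For large $N$ we have $\Phi X_N\subset C_{S^c}$. Since $F\subset X_N$, the map $\Phi|_F:F\to C_{S^c}$ factors uniformly through a space with a $1$-unconditional basis. By Auerbach's lemma, $(I-\Phi)|_F$ factors through $\ell_1^{\dim F}$ with bound $1$. Adding the two factorizations finishes the proof. ∎

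## 6. Proof of Theorem 4

Here $X=C_{Z^c}$. If $P$ vanishes on a nondegenerate curve, then Theorem 1 and Corollary 2(b) exclude GL, (FC) and l.u.st. Assume from now on that it vanishes on no such curve.

**The structure of $Z$.** The Zariski closure of $Z$ consists of finitely many points and finitely many irreducible curves $\Gamma$. The polynomial $P$ vanishes on each $\Gamma$. Each $\Gamma$ contains infinitely many integer points, and so is defined over $\mathbb Q$.

By Siegel's theorem [S], the smooth projective model of $\Gamma$ has genus zero and at most two points at infinity. It has rational points, so it is $\mathbb P^1$ over $\mathbb Q$.

*One point at infinity.* Then $\Gamma$ has a birational parametrization $\gamma\in\mathbb Q[t]^2$. Choose $t_0\in\mathbb Q$ with $\gamma(t_0)\in\mathbb Z^2$. For a suitable integer $q\ge1$, the curve $\gamma(t_0+qt)$ has integer coefficients. By our assumption it is degenerate, so $\Gamma$ is a line.

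*Two points at infinity.* These points are defined over a number field $\mathbb K$ of degree at most two. Placing them at $0$ and $\infty$ gives a birational parametrization $\gamma\in\mathbb K[t,t^{-1}]^2$ with poles at both points. The functions $t$ and $t^{-1}$ are integral over the coordinate ring $\mathbb K[\Gamma]$.

Hence there is an integer $q\ge1$ such that all but finitely many integer points of $\Gamma$ have the form $\gamma(t)$, with $qt$ and $q/t$ algebraic integers of $\mathbb K$. The ideal $(qt)$ divides $(q^2)$, so there are finitely many possibilities for it. The unit group of $\mathbb K$ has rank at most one. So these $t$ lie in finitely many progressions $\{c\eta^k:k\in\mathbb Z\}$ with $|\eta|>1$.

As $k\to\pm\infty$, we have $|\gamma(c\eta^k)|\asymp\lambda_\pm^{|k|}$ for some $\lambda_\pm>1$. Thus $\Gamma\cap\mathbb Z^2$ has a bounded number of points in each dyadic annulus. It is a finite union of lacunary sequences, and hence is Sidon.

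Consequently $Z$ is a disjoint union $Z_0\cup S$, where $Z_0$ is a finite union of cosets of cyclic subgroups and $S$ is Sidon. The function $\mathbf 1_{Z_0}$ is the Fourier transform of a measure. Hence $X$ is complemented in $C_{S^c}$, and it has l.u.st. and GL by Proposition 9.

**Property (FC).** The dual of $C_{S^c}$ is the quotient of the $L^1$-space $C(\mathbb T^2)^*$ by a subspace isomorphic to $\ell_2(S)$. By the Kislyakov–Pisier theorem [P, Ch. 6], a quotient of an $L^1$-space by a reflexive subspace has cotype $2$, and every operator from it to $\ell_2$ is $1$-summing. Both properties pass to the complemented subspace $X^*$. Since $X^*$ also has GL, $X$ has (FC).

**The isomorphic type.** Suppose $Z$ is covered by finitely many lines. On each line, $P$ either vanishes identically or has finitely many zeros. So $Z$ is a finite union of points and cosets, $X$ is complemented in $C(\mathbb T^2)$, and Lemma 7 applies.

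Otherwise $S$ is infinite, and $C_{Z_0^c}/X\cong\ell_2$. If $X^{**}$ were injective, then $C_{Z_0^c}^{**}$, and hence $C(\mathbb T^2)^{**}$, would contain a complemented copy of $\ell_2$. This contradicts the Dunford–Pettis property. So $X^{**}$ is not injective, and $X$ is not isomorphic to a complemented subspace of a $C(K)$-space.

It remains to exclude lattices, for which we use the classical Lindenstrauss–Pełczyński argument. Suppose that $X$, suitably renormed, is a Banach lattice. Let $z_1,\dots,z_r\in X^*$ be disjoint, with band projections $\Pi_i$ and norming functionals $z_i^*$.

By cotype $2$, the operator $z\mapsto(z_i^*(\Pi_iz))_i$ into $\ell_2^r$ is bounded, uniformly in the choice of the $z_i$. It is therefore uniformly $1$-summing. Applying it to the $z_i$ gives
$$
\sum_i\|z_i\|\le C\Big\|\sum_i z_i\Big\|.
$$
This estimate implies that $X^*$ is isomorphic to an $L^1$-space [LT, §1.b]. Then $X^{**}$ is injective, a contradiction. ∎

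**Remark.** Theorems 3 and 4 do not cover every collection, and no algorithmic criterion can. Given $G\in\mathbb Z[\xi_1,\dots,\xi_n]$, consider on $\mathbb T^{n+2}$ the single operator with symbol
$$
G(\xi)^2+(\eta_1-\eta_2^2)^2.
$$
If $G$ has no integer zero, its space is $C(\mathbb T^{n+2})$. If $G(m)=0$ for some $m\in\mathbb Z^n$, the functions with spectrum in $\{m\}\times\mathbb Z^2$ form a complemented subspace that fails GL, by Theorem 4. By Matiyasevich's theorem, no algorithm decides, given the dimension and an integer symbol, whether the space has l.u.st.
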